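# Robust Proportionality Without Payments: A Counting Proof for EJR+ and Rank-PJR+

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brill and Peters (2023) introduced the proportionality axioms EJR+ for approval ballots and rank-PJR+ for ranked ballots. They proved that both can always be satisfied, and that committees satisfying them can be computed and verified in polynomial time. The known existence proofs let voters buy candidates or use an exchange argument. We give a proof that does neither. Starting from the empty committee, we add candidates who witness a violation, and we count the voters who are covered. One inequality, which says that there are at least $n/k$ covered voters per selected candidate, bounds the size of the committee for both axioms. The same count yields weak committee monotonicity for both axioms and the participatory budgeting version of EJR+.

## 1 Introduction

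A basic goal in multiwinner voting is that large groups of like-minded voters receive their share of the $k$ seats. For the weak axiom of *justified representation*, it is easy to see that this goal can be met (Aziz et al., 2017). As long as $n/k$ of the $n$ voters are unrepresented and approve a common candidate, select that candidate. Each step covers $n/k$ new voters, so there are at most $k$ steps.

Stronger axioms also protect voters who are already represented. A new candidate may then cover nobody new, and the count appears to break down. The standard remedy is to give the voters budgets and to track what each of them has spent. Brill and Peters (2023) take this route for their axioms EJR+ and rank-PJR+. Their central result, announced in their abstract and proved in a series of propositions, is the following.

**Theorem 1 (Brill and Peters, 2023).**

- **(a)** *For every instance with approval preferences, a committee of size $k$ satisfying EJR+ exists and can be computed in polynomial time.*
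- **(b)** *For every instance with weak preferences, a committee of size $k$ satisfying rank-PJR+ exists and can be computed in polynomial time.*
- **(c)** *Whether a given committee satisfies EJR+, PJR+, or rank-PJR+ can be decided in polynomial time.*

### 1.1 Our Contribution

We show that the count for justified representation is enough to prove (a) and (b). Each part needs one adjustment.

- For EJR+, we count voters fractionally. While we serve groups that deserve $\ell$ seats, a voter with $u$ representatives counts as $\min\{1,u/\ell\}$.
- For rank-PJR+, we count whole voters, but we do so for every subset of the committee.

In both cases, the count is a function of the current committee and the current round. We need no budgets, no payments, and no record of earlier steps. Our only external tool is bipartite matching, which enters only in the polynomial-time claims.

Theorem 1 concerns the axioms. Brill and Peters also analyze several established rules, and they introduce rank-priceability as a tool for (b). We neither use nor reprove those results.

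### 1.2 Related Work

**EJR+.** We know of two short proofs of (a). The first analyzes the Greedy Justified Candidate Rule (Brill and Peters, 2023; see also Casey and Elkind, 2025). It splits the price of each candidate among a group, and then bounds each voter's total spending using the number and the sizes of the groups she joined earlier. The second is the exchange argument for Proportional Approval Voting, which needs a quantitative local search analysis to run in polynomial time (Aziz et al., 2017, 2018; see Casey, 2026, for a recent account). We keep the rule from the first proof and replace its payment scheme by a single nondecreasing quantity. For fixed $\ell$, this quantity is a rescaled "$\ell$-best" committee score (Skowron et al., 2016).

**Rank-PJR+.** The original proof of (b) defines rank-priceability, shows that it implies rank-PJR+, and establishes it for the Expanding Approvals Rule (EAR) of Aziz and Lee (2020). The shortest proof we know argues about EAR directly. Voters receive $k/n$ each and, for $r=1,2,\dots$, buy candidates from their top $r$ ranks at price $1$ for as long as they can. A violating group that deserves $\ell$ seats has spent at most $\ell-1$ by the end of the relevant round, so it could have bought its witness. Do et al. (2022) and Micha and Kizilkaya (2026) use this kind of argument. It is already short, and our gain over it is smaller than for (a). We remove the budgets and reuse the inequality from (a), but our rule is slower than EAR.

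Repairing violations rank by rank goes back to the Minimal Demand rule of Aziz and Lee (2022); see also Dong and Peters (2026). Aziz et al. (2026) use a repair strategy for rank-PJR+. Our condition on subsets is Hall's condition for a committee to be affordable, which is familiar from maximin support (Cevallos and Stewart, 2021). It is also known that maximal affordable sets satisfy PJR+ (see Oh and Peters, 2026). Proposition 2 is the counting counterpart of this fact. We prove it directly, without Hall's theorem.

**Verification.** Brill and Peters verify PJR+ by submodular minimization. Springham (2026) showed that minimum cuts suffice. Our proof of (c) for PJR+ is his reduction restated in terms of independent sets, and we claim no novelty for it.

## 2 Preliminaries

### 2.1 Setting

We write $[t]=\{1,\dots,t\}$. An *instance* consists of voters $N=[n]$, a set $C$ of $m$ candidates, a preference profile, and a target size $k\in[m]$. A committee $W\subseteq C$ is *feasible* if $|W|\le k$. Throughout, $q=n/k$ denotes the *quota*.

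In an *approval profile*, each voter $i$ approves a set $A_i\subseteq C$. We write $N_c=\{i\in N: c\in A_i\}$ for $c\in C$, and $A(S)=\bigcup_{i\in S}A_i$ for $S\subseteq N$.

With *weak preferences*, each voter has a weak order over the candidates she finds acceptable. The rank of an acceptable candidate is one plus the number of candidates she strictly prefers to it. Unacceptable candidates have infinite rank. For $r\in[m]$, let $P^r$ be the approval profile in which every voter approves her candidates of rank at most $r$. We only use that approval sets grow with $r$.

### 2.2 Proportionality Notions

**Definition 1 (Claims).** Fix an approval profile and a set $W\subseteq C$. Let $c\in C\setminus W$, $\ell\in[k]$, and $S\subseteq N_c$ with $|S|\ge \ell q$. The pair $(S,\ell)$ gives $c$

- an *individual claim of level $\ell$* against $W$ if $|A_i\cap W|<\ell$ for all $i\in S$, and
- a *collective claim* against $W$ if $|A(S)\cap W|<\ell$.

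**Definition 2 (EJR+, PJR+, and rank-PJR+).** A feasible committee satisfies *EJR+* if no candidate has an individual claim against it, and *PJR+* if no candidate has a collective claim against it. Under weak preferences, it satisfies *rank-PJR+* if it satisfies PJR+ in $P^r$ for every $r\in[m]$.

These are the definitions of Brill and Peters (2023); PJR+ is the approval case of an axiom of Aziz and Lee (2021). The following is immediate from Definition 1.

**Observation 1.** *A claim against $W$ is also a claim against every subset of $W$.*

Thus, adding candidates never creates a claim. In particular, a feasible committee satisfying one of the axioms can be filled up arbitrarily to size $k$.

## 3 Approval Ballots

For an approval profile and $\ell\in[k]$, define the *$\ell$-coverage* of $T\subseteq C$ as
$$
f_\ell(T)=\sum_{i\in N}\min\Big\{1,\frac{|A_i\cap T|}{\ell}\Big\}.
$$
Note that $f_1(T)$ is the number of voters who approve some member of $T$. Coverage never exceeds $n=qk$. To show that $W$ is feasible, it therefore suffices to show that
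$$
f_\ell(W)\ge q\,|W| \quad\text{for some } \ell. \tag{$*$}
$$

### 3.1 EJR+ Without Payments

> **Algorithm 1 (Greedy Justified Candidate Rule; Brill and Peters, 2023).** Start with $W=\emptyset$. For $\ell=k,\dots,1$: while some candidate has an individual claim of level $\ell$ against $W$, add any such candidate to $W$.

**Proposition 1.** *Algorithm 1 returns a feasible committee satisfying EJR+.*

*Proof.* By Observation 1, no individual claim remains at the end. Follow the value $f_\ell(W)$, where $\ell$ is the current level. It starts at $0$ and does not decrease when $\ell$ is lowered. Each added candidate raises at least $\ell q$ of its summands by $1/\ell$ each, and hence raises the sum by at least $q$. So $(*)$ holds throughout. ∎

**Example 1.** Let $n=6$ and $k=3$, so that $q=2$. Voters 1–4 approve $a$ and $b$, and voters 4–6 approve $c$. Nothing is added at level 3. At level 2, adding $a$ and $b$ takes the coverage from $0$ to $2$ and then to $4$. At level 1, voters 5 and 6 give $c$ a claim, and adding $c$ takes the coverage to $6=n$.

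### 3.2 PJR+ Without Payments

With ranked ballots, claims will be handled in the order of their ranks, so we cannot sort them by level. We therefore work with $f_1$ alone. The voters behind a collective claim may all be covered already, but they owe this to fewer than $\ell$ candidates. To be able to set those candidates aside, we require $(*)$ for all subsets.

**Definition 3 (Supported Set).** A set $W\subseteq C$ is *supported* if $f_1(T)\ge q\,|T|$ for all $T\subseteq W$.

By $(*)$, every supported set is feasible.

**Proposition 2.** *If $W$ is supported and $c$ has a collective claim against $W$, then $W\cup\{c\}$ is supported.*

*Proof.* Let $(S,\ell)$ give the claim and let $T\subseteq W$. The set $T'=T\setminus A(S)$ has at least $|T|-\ell+1$ members. The voters in $S$ approve $c$ and no member of $T'$. Hence
$$
f_1(T\cup\{c\})\;\ge\; f_1(T')+|S|\;\ge\; q\,(|T|-\ell+1)+q\ell\;=\;q\,(|T|+1).
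$$
Subsets not containing $c$ satisfy the condition by assumption. ∎

### 3.3 Verification

We use Kőnig's theorem in the following form. In a bipartite graph, the maximum size of an independent set equals the number of vertices minus the maximum size of a matching, and it can be computed in polynomial time (see Schrijver, 2003, Chapter 16).

**Proposition 3.** *Given a feasible committee $W$ and a candidate $c\notin W$, one can decide in polynomial time whether $c$ has an individual claim of a given level, and whether $c$ has a collective claim.*

*Proof.* For an individual claim of level $\ell$, count the voters $i\in N_c$ with $|A_i\cap W|<\ell$ and compare the result with $\ell q$.

For a collective claim, form a bipartite graph with $k$ copies of each voter in $N_c$ and $n$ copies of each member of $W$. Join every copy of $i$ to every copy of $d$ whenever $d\in A_i$. This graph has at most $2nk$ vertices. For each $S\subseteq N_c$, the copies of $S$ and of $W\setminus A(S)$ form an independent set, and every maximal independent set has this form. Its size is
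$$
k\,|S|+n\,\big(|W|-|A(S)\cap W|\big).
$$
This is at least $n(|W|+1)$ exactly when $|S|\ge q\,(|A(S)\cap W|+1)$, that is, when $S$ gives $c$ a collective claim. So it suffices to compute the maximum size of an independent set. ∎

## 4 Ranked Ballots

A supported set stays supported when voters approve more candidates. This is all we need in order to pass from one rank to the next.

> **Algorithm 2.** Start with $W=\emptyset$. For $r=1,\dots,m$: while some candidate has a collective claim against $W$ in $P^r$, add any such candidate to $W$.

**Proposition 4.** *Algorithm 2 returns a feasible committee satisfying rank-PJR+.*

*Proof.* By Observation 1, no collective claim remains in any $P^r$. The empty set is supported, and neither adding a candidate (Proposition 2) nor raising $r$ destroys this property. So $W$ is always supported in the current profile, and hence feasible. ∎

*Proof of Theorem 1.* For (c), apply Proposition 3 to all unselected candidates and to all levels or ranks. For (a) and (b), apply Propositions 1 and 4 and fill up the committee. Each algorithm searches for a claim at most $m+k$ times, since every search either adds a candidate or ends a round. By Proposition 3, each search takes polynomial time. ∎

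**Remark 1.** The two arguments can be chained. Let $W$ be the output of Algorithm 1 on $P^1$, and let $T\subseteq W$. Applying the proof of Proposition 1 to the part of $T$ selected so far gives $f_1(T)\ge q\,|T|$. Thus $W$ is supported in $P^1$, and Algorithm 2 may start from $W$ instead of $\emptyset$. The resulting committee satisfies rank-PJR+ as well as EJR+ in $P^1$. Since $P^1$ is the given profile under approval preferences, this one rule proves both (a) and (b).

## 5 Extensions

The count also shortens two further proofs of Brill and Peters (2023).

### 5.1 Weak Committee Monotonicity

Brill and Peters prove the next statement for EJR+ by examining which voters have exhausted their budgets. Our proof covers rank-PJR+ as well.

**Proposition 5.** *Let $k<m$, and let X be EJR+ or rank-PJR+. There are a committee $W$ of size $k$ and a candidate $c\notin W$ such that $W$ satisfies X for target size $k$ and $W\cup\{c\}$ satisfies X for target size $k+1$.*

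*Proof.* Run the algorithm for X with target size $k+1$, that is, with quota $q'=n/(k+1)<q$. Every claim for quota $q$ is also a claim for quota $q'$. If the output has at most $k$ members, we may therefore fill it up arbitrarily.

Otherwise, let $W$ consist of the first $k$ candidates added, and let $c$ be the last one. Suppose that $(S,\ell)$ gives some candidate $d$ a claim against $W$ for quota $q$. By Observation 1, the round responsible for this claim (its level or its rank) was not completed before $c$ was added. So $W$ satisfies the invariant of that round with quota $q'$. Since $|S|>\ell q'$, the computation in Proposition 1, or in Proposition 2 with $T=W$, shows that $W\cup\{d\}$ has coverage greater than $(k+1)q'=n$. This is impossible. ∎

### 5.2 Participatory Budgeting

Now let each candidate have a positive cost, extended additively to sets, and let $b>0$ be the budget limit. A set $W$ with $\operatorname{cost}(W)\le b$ satisfies *EJR+ up to any project* (for cost utilities) if there are no $c\notin W$ and nonempty $S\subseteq N_c$ such that
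$$
\operatorname{cost}(A_i\cap W)+\operatorname{cost}(c)\le |S|\,b/n\quad\text{for all } i\in S.
$$
Brill and Peters show that this axiom is satisfiable by analyzing the Method of Equal Shares.

**Proposition 6.** *A set satisfying EJR+ up to any project always exists and can be computed in polynomial time.*

*Proof.* Start with $W=\emptyset$. For $s=n,\dots,1$, put $\lambda=sb/n$. While some $c\notin W$ has at least $s$ approvers $i$ with $\operatorname{cost}(A_i\cap W)+\operatorname{cost}(c)\le\lambda$, add $c$ to $W$. This takes polynomial time, and no violation remains because additions never create one.

The sum $\sum_{i\in N}\min\{1,\operatorname{cost}(A_i\cap W)/\lambda\}$ starts at $0$ and does not decrease when $\lambda$ is lowered. Adding $c$ raises it by at least $s\cdot\operatorname{cost}(c)/\lambda=\operatorname{cost}(c)\cdot n/b$. Since the sum is at most $n$, we get $\operatorname{cost}(W)\le b$. ∎

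## 6 Conclusion

EJR+ and rank-PJR+ are satisfiable for the same reason as justified representation: if violations are repaired in a suitable order, there are always at least $n/k$ covered voters per selected candidate. Stronger verifiable axioms have recently been shown to be satisfiable, namely FJR+ (Teh, 2026) and core+ (Becker et al., 2026). We leave open whether a coverage count can replace payments for these axioms too.
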